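\documentclass{amsart}

\usepackage[letterpaper,hmargin=1in,vmargin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{resultx}{Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\repdim}{repdim}
\DeclareMathOperator{\wres}{wres}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Sub}{Sub}
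\DeclareMathOperator{\im}{im}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}

\title[Representation dimension in global dimension three]{On the representation dimension\\ of algebras of global dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Auslander's representation dimension is usually bounded from below through weaker invariants, such as the weak representation dimension or the dimension of the derived category, none of which exceeds the global dimension by more than two.
This leaves open whether the representation dimension is itself controlled by these invariants, or by the global dimension.
We show that it is not: over any field, and for every $r \geq 6$, we construct an algebra of global dimension three and weak representation dimension at most four whose representation dimension is exactly $r$.
The construction turns a hook module, in the sense of multi-parameter persistence, into an injective module, which forces the resolutions relative to every generator-cogenerator to be rank exact.
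We also prove that the representation dimension can change by an arbitrary amount under a one-point coextension and under the derived equivalence given by a two-term tilting complex, and that it can drop by an arbitrary amount upon tensoring with the Kronecker algebra.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context and objectives}

The representation dimension of a finite dimensional algebra $\Lambda$ was introduced by Auslander \cite{Aus} to measure how far $\Lambda$ is from having finitely many indecomposable modules.
It is the least global dimension of $\End_\Lambda(M)$, as $M$ ranges over the generator-cogenerators, that is, the modules having every indecomposable projective and every indecomposable injective as a summand.
It is at most two exactly in the representation-finite case \cite{Aus}, it is always finite \cite{Iya}, and the algebras for which it is at most three have finite finitistic dimension \cite{IT}.
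No value above three was known until Rouquier \cite{Rou06} computed it for exterior algebras.

Up to a shift by two, the representation dimension measures the length of resolutions by summands of $M$, subject to two requirements: the resolution must be exact, and it must remain exact under $\Hom_\Lambda(M,-)$.
The second requirement is hard to exploit, since $M$ is unknown, and the lower bounds above three that we know of all discard it.
What remains is Rouquier's weak representation dimension \cite{Rou06}, or one of its variants \cite{Opp09a,ZMH}.
The bounds are then obtained from the dimension of the stable category \cite{Rou06,Opp07,BO,BIKO}; from the dimension of the derived category, either of $\Lambda$ \cite{KK} or of the endomorphism algebra of a projective or an injective module \cite{MO,DG}; or from families of modules \cite{Opp09a,Rin}.
Projective resolutions meet the first requirement, so none of these methods can give more than $\gldim \Lambda + 2$.

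This raises the question of whether anything substantial is lost along the way.
Is the representation dimension bounded in terms of the weak representation dimension, or at least in terms of the global dimension?
There is some evidence that it is.
Hereditary algebras have representation dimension at most three \cite{Aus}, and $\repdim \Lambda \leq 2 \gldim \Lambda + 1$ whenever there is no non-zero morphism from an injective module to a projective one (see \cite{Xi}, or \cref{lemma:triangular} below).
A related question is whether the representation dimension is as robust as the weak invariants, which do not increase when passing from $\Lambda$ to $e \Lambda e$, and which change by a bounded amount under a derived equivalence of bounded length \cite{ZZ}.
To our knowledge these questions have remained open, and our objective is to answer them in the negative.

Our approach comes from multi-parameter persistence.
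A hook module over a poset is the cokernel of a morphism between two indecomposable projectives, so it represents the kernel of a structure morphism.
Requiring a resolution to be exact relative to hooks thus amounts to requiring that the images of structure morphisms form exact sequences, a property known as rank exactness \cite{BOO}.
Botnan, Oppermann, Oudot, and Scoccola \cite{BOOS} compute the resulting relative global dimension by passing to the endomorphism algebra of the hooks, which they describe in terms of pairs of elements of the poset.
They find that it is $2n-2$ for $n$ parameters, where the usual global dimension is $n$, and that another relative global dimension is unbounded already on $2$-dimensional grids.
These results concern particular choices of relative projectives, so they do not bound the representation dimension from below, the latter being a minimum over all choices.
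We remove the choice by making a hook module injective.

\subsection{Mathematical framework and contributions}

The notions used here are recalled in \cref{section:background}.
We work over an arbitrary field $k$, and we write $D = \Hom_k(-,k)$.
The \emph{weak resolution dimension} $\wres_\Lambda(\mathcal{X})$ of a class $\mathcal{X}$ of $\Lambda$-modules is the least $d$ for which there is a module $G$ such that every $Z \in \mathcal{X}$ fits in an exact sequence
\[
    0 \to G_d \to \cdots \to G_0 \to Z \to 0, \qquad G_i \in \add G.
\]
We write $\wres \Lambda$ when $\mathcal{X}$ consists of all modules.
The weak representation dimension of $\Lambda$, in each of the versions of \cite{Rou06}, is at most $\wres \Lambda + 2$.

Our main result answers the first question.

\begin{resultx}[\cref{theorem:main}]
    \label{result:main}
    For every $n \geq 4$ there is a finite dimensional $k$-algebra $\Lambda_n$ such that
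    \[
        \gldim \Lambda_n = 3, \qquad \wres \Lambda_n \leq 2, \qquad \repdim \Lambda_n = n+2.
    \]
\end{resultx}

The derived category of $\Lambda_n$ has dimension at most $\gldim \Lambda_n = 3$ \cite{KK}, so the representation dimension is not bounded in terms of that invariant either.

The algebras $\Lambda_n$ are instances of a general construction.
Given a hereditary algebra $C$ and a non-zero $C$-module $N$, we consider the algebra
\[
    \Lambda(C,N) = \begin{pmatrix} C & DC & DN \\ 0 & C & 0 \\ 0 & 0 & k \end{pmatrix},
\]
which has global dimension at most three.
The quotient of $C$ by the annihilator of $N$ can be far more complicated, and the following intermediate result says that the representation dimension of $\Lambda(C,N)$ detects it.
We let $\Sub N$ denote the class of submodules of finite direct sums of copies of $N$.

\begin{resultx}[\cref{theorem:lower-bound}]
    \label{result:lower-bound}
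    If $B$ is the quotient of $C$ by the annihilator of $N$, then
    \[
        \repdim \Lambda(C,N) \geq \wres_B(\Sub N) + 2.
    \]
\end{resultx}

The closest earlier method is that of \cite{MO,DG}, which uses a projective or an injective module on its own; \cref{result:lower-bound} relies instead on a morphism between the two.
We obtain \cref{result:main} by combining it with two further ingredients:
\begin{enumerate}
    \item A quotient $B$ of large weak resolution dimension. We use the $n$th tensor power of the Kronecker algebra, for which this is known \cite{Opp09a,Rin}.
    \item A generator-cogenerator attaining the lower bound. As in \cite{BOOS}, we compute over its endomorphism algebra, where the contribution of the hook is described by pairs.
\end{enumerate}

Our last result answers the second question.
It should be compared with the theorem of Oppermann \cite{Opp09b} that wild algebras have one-point extensions of representation dimension at least four.

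\begin{resultx}[\cref{proposition:coextension,proposition:derived,proposition:tensor}]
    \label{result:instability}
    Let $n \geq 4$, so that $\repdim \Lambda_n = n+2$.
    \begin{enumerate}
        \item The algebra $\Lambda_n$ is a one-point coextension of an algebra of representation dimension at most $3$.
        \item It has a two-term tilting complex whose endomorphism algebra has representation dimension at most $7$.
        \item Its tensor product with the Kronecker algebra has representation dimension at most $9$.
    \end{enumerate}
\end{resultx}

We do not settle the first question for algebras of global dimension two, nor for self-injective algebras.
These two cases are discussed in \cref{section:other}.

\section{Background and notation}
\label{section:background}

All algebras are finite dimensional over $k$.
Unless stated otherwise, modules are finite dimensional right modules, and unadorned tensor products are over $k$.
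We write $\add M$ for the category of summands of finite direct sums of copies of $M$.
We use freely that an exact sequence $0 \to F_m \to \cdots \to F_0 \to F \to 0$ gives $\pdim F \leq \max_i (i + \pdim F_i)$.

\subsection{Relative projective resolutions}

A $\Lambda$-module $M$ is a \emph{generator} if $\Lambda \in \add M$, and a \emph{generator-cogenerator} if in addition $D\Lambda \in \add M$.
Let $M$ be a generator.
An exact sequence is \emph{$M$-exact} if it remains exact under $\Hom_\Lambda(M,-)$.
An \emph{$M$-resolution} of a module $Z$ is an $M$-exact sequence $\cdots \to M_1 \to M_0 \to Z \to 0$ with $M_i \in \add M$.
We let $\pdim^M Z$ be the least length of an $M$-resolution of $Z$, and $\gldim^M \Lambda$ be the supremum of these numbers over all $Z$.

The following is known as projectivization; see \cite{Aus}, \cite[Section~II.2]{ARS}, and \cite[Section~2]{EHIS}.

\begin{lemma}
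    \label{lemma:projectivization}
    Let $M$ be a $\Lambda$-module and let $\Gamma = \End_\Lambda(M)$.
    \begin{enumerate}
        \item The functor $\Hom_\Lambda(M,-)$ is an equivalence from $\add M$ to the category of projective $\Gamma$-modules.
        \item If $M$ is a generator, then $\pdim^M Z = \pdim_\Gamma \Hom_\Lambda(M,Z)$ for every $Z$.
        \item If $M$ is a generator-cogenerator and $\Lambda$ is not semisimple, then $\gldim \Gamma = \gldim^M \Lambda + 2$. \qed
    \end{enumerate}
\end{lemma}

Thus, if $\Lambda$ is not semisimple, $\repdim \Lambda - 2$ is the minimum of $\gldim^M \Lambda$ over all generator-cogenerators $M$.

\subsection{Triangular decompositions}
\label{section:triangular}

We say that a decomposition $U = U_1 \oplus \cdots \oplus U_s$ of a module is \emph{triangular} if $\Hom(U_j,U_i) = 0$ whenever $j > i$.
In that case each $\Gamma_i = \End(U_i)$ is a quotient of $\Gamma = \End(U)$, and we regard $\Gamma_i$-modules as $\Gamma$-modules.
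A $\Gamma$-module $F$ has \emph{components} $F_1, \dots, F_s$, cut out by the idempotents of the decomposition.
The subspaces $F_1 \oplus \cdots \oplus F_i$ are submodules of $F$, and the successive quotients are the $\Gamma_i$-modules $F_i$.
The $i$th component of $\Hom(U,Z)$ is $\Hom(U_i,Z)$.

The next bound is standard, and is proven in \cref{section:appendix}.

\begin{lemma}
    \label{lemma:triangular}
    For a triangular decomposition as above, $\gldim \Gamma \leq s - 1 + \sum_{i=1}^s \gldim \Gamma_i$.
\end{lemma}

\subsection{Hereditary algebras and duplicated algebras}
\label{section:hereditary}

Let $C$ be a non-zero hereditary algebra.
Quotients of injective $C$-modules are injective, so $\Hom_C(DC,X) = 0$ if $X$ has no non-zero injective summand.
We have $\Hom_C(DC,DC) = C$.
By embedding a module $Y$ in an injective, we see that $\Hom_C(DC,Y)$ is a submodule of a projective, and hence is projective.

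The \emph{duplicated algebra} of $C$ is
\[
    A(C) = \begin{pmatrix} C & DC \\ 0 & C \end{pmatrix}.
\]
Its modules are pairs $(X,Y)$ of $C$-modules with a morphism $\alpha \colon X \otimes_C DC \to Y$, whose adjoint we denote by $\alpha^\sharp \colon X \to \Hom_C(DC,Y)$.
We equip $(C,DC)$ with the identity of $DC$, so that its $\alpha^\sharp$ is an isomorphism.
The projective modules are those in $\add((C,DC) \oplus (0,C))$, and the injective ones are those in $\add((C,DC) \oplus (DC,0))$.

Duplicated algebras are known to have representation dimension at most three \cite{LZ}.
We need the following explicit form of this fact, for which \cref{section:appendix} contains a proof.

\begin{lemma}
    \label{lemma:duplicated}
    Let $L = (0,C) \oplus (0,DC) \oplus (C,DC) \oplus (C,0) \oplus (DC,0)$.
    Then $\gldim^L A(C) \leq 1$.
\end{lemma}

\subsection{Tensor powers of the Kronecker algebra}
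\label{section:kronecker}

We compose paths from left to right, so that right modules are representations of the quiver.
The \emph{Kronecker algebra} $K$ is the path algebra of the quiver with two arrows $a,b \colon 0 \to 1$.
Let $B_n = K^{\otimes n}$.
Its quiver has vertex set $\{0,1\}^n$, and it has two arrows $a_i, b_i$ along each edge of the cube in the $i$th direction.
We let $C_n$ be the path algebra of this quiver, which is hereditary.
The algebra $B_n$ is the quotient of $C_n$ by the relations saying that arrows in different directions commute.

Let $N_1$ be the indecomposable injective $K$-module at the vertex $1$, that is, the representation $k^2 \rightrightarrows k$ given by the two coordinates.
Let $N_n = N_1^{\otimes n}$, which is the indecomposable injective $B_n$-module at the sink $(1,\dots,1)$.

\begin{lemma}
    \label{lemma:kronecker-facts}
    Let $n \geq 2$.
    \begin{enumerate}
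        \item The $B_n$-module $N_n$ is faithful, and its endomorphism algebra is $k$.
        \item We have $\Hom_{C_n}(DC_n,N_n) = 0$.
        \item The minimal projective resolution of any $B_n$-module has length at most $n$, and its $n$th term is supported at the sink.
    \end{enumerate}
\end{lemma}
\begin{proof}
    The first claim holds for $N_1$ and passes to tensor powers.
    For the second, it suffices to show that the indecomposable $C_n$-module $N_n$ is not injective.
    Its socle is the simple at the sink.
    At the source it has dimension $2^n$, whereas the injective envelope of that simple over $C_n$ has dimension $2^n n!$, the number of paths from the source to the sink.
    For the third claim, induction on $i$ shows that the $i$th term of a minimal projective resolution is supported on the vertices with at least $i$ non-zero coordinates.
\end{proof}

The following lemma underlies the equality $\repdim B_n = n+2$ of \cite{Rin}, and is an instance of the criterion of \cite{Opp09a}.
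In \cref{section:appendix} we prove it over an arbitrary field, by Rouquier's method of localizing at a general closed point \cite{Rou08}.

\begin{lemma}
    \label{lemma:kronecker-wres}
    For every $n \geq 1$, we have $\wres_{B_n}(\Sub N_n) \geq n$.
\end{lemma}

\section{Rank exactness from an injective hook module}
\label{section:lower-bound}

In \cref{section:construction}, we describe the algebra $\Lambda(C,N)$ and its hook module.
In \cref{section:rank-exactness}, we prove \cref{theorem:lower-bound}, the lower bound for its representation dimension.
In \cref{section:weak}, we show that its global dimension and its weak resolution dimension are small.

Throughout the section, $C$ is a hereditary algebra, $N$ is a non-zero $C$-module, $J \subseteq C$ is the annihilator of $N$, and $B = C/J$.

\subsection{The construction}
\label{section:construction}

\begin{definition}
    We let
    \[
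        \Lambda = \Lambda(C,N) = \begin{pmatrix} C & DC & DN \\ 0 & C & 0 \\ 0 & 0 & k \end{pmatrix},
    \]
    where $DN$ is regarded as a $C$-$k$-bimodule.
\end{definition}

A $\Lambda$-module is a triple $Z = (X,Y,W)$, consisting of two $C$-modules and a vector space, together with two morphisms of $C$-modules
\[
    \alpha \colon X \otimes_C DC \to Y, \qquad \beta \colon X \to W \otimes N.
\]
Here $\beta$ is the adjoint of the multiplication $X \otimes_C DN \to W$, and no relation is imposed between $\alpha$ and $\beta$.
We write $X(Z)$, $Y(Z)$, $W(Z)$, and $\beta_Z$ when the module needs to be specified.

The rows of $\Lambda$ and the duals of its columns give decompositions $\Lambda = P_X \oplus P_Y \oplus P_W$ and $D\Lambda = I_X \oplus H \oplus I_W$, where
\begin{align*}
    P_X &= (C,DC,DN), & P_Y &= (0,C,0), & P_W &= (0,0,k),\\
    I_X &= (DC,0,0), & H &= (C,DC,0), & I_W &= (N,0,k).
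\end{align*}
For $P_X$ and for $H$, the morphism $\alpha$ is the identity of $DC$.
For $P_X$, the morphism $\beta$ is the action map $C \to \End_k(N) \cong DN \otimes N$, whose kernel is $J$.
The functors $\Hom_\Lambda(P_X,-)$, $\Hom_\Lambda(P_Y,-)$, and $\Hom_\Lambda(P_W,-)$ are $X$, $Y$, and $W$, respectively.

The injective module $H$ has the projective resolution
\begin{equation}
    \label{equation:hook}
    0 \to (0,0,DN) \to P_X \to H \to 0,
\end{equation}
and for this reason we call it the \emph{hook module} of $\Lambda$.

\begin{lemma}
    \label{lemma:hook}
    For every $\Lambda$-module $Z = (X,Y,W)$ there is an exact sequence of $C$-modules, natural in $Z$,
    \[
        0 \to \Hom_\Lambda(H,Z) \to X \xrightarrow{\ \beta\ } W \otimes N \to \Ext^1_\Lambda(H,Z) \to 0.
    \]
\end{lemma}
\begin{proof}
    The algebra $C$ acts on the sequence \eqref{equation:hook} by left multiplication.
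    Apply $\Hom_\Lambda(-,Z)$, and use that $\Hom_\Lambda((0,0,DN),Z) = \Hom_k(DN,W) = W \otimes N$.
\end{proof}

In particular $\Hom_\Lambda(H,P_X) = J$, so there are non-zero morphisms from injectives to projectives as soon as $N$ is not faithful.

\begin{example}
    If $C = N = k$, then $\Lambda$-modules are diagrams $Y \leftarrow X \rightarrow W$ of vector spaces, that is, representations of the poset with three elements and relations $x < y$ and $x < w$.
    The module $H$ is supported on the elements that are above $x$ but not above $w$, so it is a hook module in the sense of \cite{BOOS}.
    The dimension of $\im \beta$ is the value of the rank invariant on the pair $(x,w)$.
\end{example}

\subsection{The lower bound}
\label{section:rank-exactness}

For a $\Lambda$-module $Z$, let
\[
    \Psi(Z) = \im \beta_Z \subseteq W(Z) \otimes N.
\]
This is a module in $\Sub N$, so it is annihilated by $J$.
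We thus have an additive functor $\Psi$ from $\Lambda$-modules to $B$-modules.
It is not exact, and we call an exact sequence \emph{rank exact} if it remains exact under $\Psi$.

\begin{lemma}
    \label{lemma:rank-exact}
    If $M$ is any generator-cogenerator of $\Lambda$, then every $M$-exact sequence is rank exact.
\end{lemma}
\begin{proof}
    Let $Z_\bullet$ be an $M$-exact sequence.
    By \cref{lemma:hook}, we have a short exact sequence of complexes
    \[
        0 \to \Hom_\Lambda(H,Z_\bullet) \to X(Z_\bullet) \to \Psi(Z_\bullet) \to 0.
    \]
    The middle complex is acyclic because $Z_\bullet$ is exact.
    The left one is acyclic because $H$, being injective, belongs to $\add M$.
    Hence the right one is acyclic as well.
\end{proof}

\begin{theorem}
    \label{theorem:lower-bound}
    We have $\repdim \Lambda(C,N) \geq \wres_B(\Sub N) + 2$.
\end{theorem}
\begin{proof}
    Let $M$ be a generator-cogenerator with $d = \gldim^M \Lambda$ finite.
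    Since $\Lambda$ is not semisimple, \cref{lemma:projectivization} reduces the claim to $\wres_B(\Sub N) \leq d$.

    Let $V \in \Sub N$, and choose an embedding $V \subseteq W \otimes N$ with $W$ a vector space.
    Taking this embedding as $\beta$, we get a $\Lambda$-module $Z = (V,0,W)$ with $\Psi(Z) = V$.
    Choose an $M$-resolution $0 \to M_d \to \cdots \to M_0 \to Z \to 0$.
    By \cref{lemma:rank-exact}, the sequence of $B$-modules
    \[
        0 \to \Psi(M_d) \to \cdots \to \Psi(M_0) \to V \to 0
    \]
    is exact.
    Each $\Psi(M_i)$ belongs to $\add \Psi(M)$, and $\Psi(M)$ does not depend on $V$.
\end{proof}

\begin{corollary}
    If $B$ is any non-zero quotient of a hereditary algebra $C$, then $\repdim \Lambda(C,DB) \geq \wres B + 2$.
\end{corollary}
\begin{proof}
    The $B$-module $DB$ is faithful, and $\Sub DB$ is the class of all $B$-modules.
\end{proof}

\subsection{Global dimension and weak resolution dimension}
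\label{section:weak}

Neither of the following bounds depends on $N$.

\begin{proposition}
    \label{proposition:weak}
    We have $\gldim \Lambda \leq 3$, with equality if $C$ is representation-infinite, and $\wres \Lambda \leq 2$.
\end{proposition}
\begin{proof}
    The decomposition of $\Lambda$ into $P_Y \oplus P_W$ and $P_X$ is triangular, with endomorphism algebras $C \times k$ and $C$.
    So $\gldim \Lambda \leq 3$, by \cref{lemma:triangular}.
    If $C$ is representation-infinite, there is an indecomposable $C$-module $X$ such that neither $X$ nor its Auslander--Reiten translate $\tau X = \Tor_1^C(X,DC)$ is projective.
    Then $X \otimes_C DC = D\Hom_C(X,C) = 0$, so the second syzygy of $(X,0,0)$ has the form $(0,\tau X,W)$, and is not projective.

    We now bound $\wres \Lambda$.
    For an $A(C)$-module $E = (X,Y)$, let $\widehat{E}$ be the $\Lambda$-module $(X,Y,X \otimes_C DN)$.
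    Every morphism from $E$ to the $A(C)$-module $(X(Z),Y(Z))$ extends uniquely to a morphism $\widehat{E} \to Z$.
    Let $Z$ be a $\Lambda$-module.
    By \cref{lemma:duplicated}, there is an exact sequence
    \[
        0 \to L_1 \to L_0 \to (X(Z),Y(Z)) \to 0, \qquad L_0, L_1 \in \add L.
    \]
    It gives an epimorphism $\widehat{L_0} \oplus (0,0,W(Z)) \to Z$, whose kernel $Z'$ satisfies $(X(Z'),Y(Z')) = L_1$.
    In turn, we get an epimorphism $\widehat{L_1} \oplus (0,0,W(Z')) \to Z'$, whose kernel belongs to $\add P_W$.
    So $Z$ has a resolution of length at most two by modules in $\add(\widehat{L} \oplus P_W)$.
\end{proof}

\section{Representation dimension of the algebras \texorpdfstring{$\Lambda_n$}{Lambda n}}
\label{section:upper-bound}

We now specialize the construction to the modules of \cref{section:kronecker}.

\begin{definition}
    For $n \geq 2$, we let $\Lambda_n = \Lambda(C_n,N_n)$.
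\end{definition}

The aim of this section is \cref{theorem:main}, for which it remains to find a generator-cogenerator of relative global dimension $n$.
The plan is to pass to an endomorphism algebra $\Gamma$ with a triangular decomposition into three parts (\cref{lemma:reduction}).
The middle part contains the hook; its modules are given by pairs, and it is the only source of long resolutions (\cref{lemma:pairs,lemma:second-component}).
The other two parts contribute a bounded amount (\cref{lemma:outer-components}).

\begin{notation}
    In this section we fix $n \geq 2$, and we write $\Lambda = \Lambda_n$, $C = C_n$, and $N = N_n$.
    By \cref{lemma:kronecker-facts}(1), we have $B = C/J = B_n$.
    We set
    \[
        U_1 = P_Y \oplus P_W, \qquad U_2 = P_X \oplus H, \qquad U_3 = (DC \oplus N,0,0), \qquad U = U_1 \oplus U_2 \oplus U_3.
    \]
    We let $\Gamma = \End_\Lambda(U)$, $\Gamma_i = \End_\Lambda(U_i)$, and $h = \Hom_\Lambda(U,-)$.
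\end{notation}

For a $C$-module $E$ and a $\Lambda$-module $Z$, we have
\begin{equation}
    \label{equation:third}
    \Hom_\Lambda((E,0,0),Z) = \Hom_C(E, \ker \alpha^\sharp \cap \ker \beta).
\end{equation}

The module $U$ is a generator, and the only indecomposable injective that it misses is $I_W$.
The next lemma shows that $I_W$ can be traded for its quotient by the socle, in the spirit of the rejection arguments of \cite{EHIS}.

\begin{lemma}
    \label{lemma:reduction}
    The decomposition $U = U_1 \oplus U_2 \oplus U_3$ is triangular.
    The module $M = U \oplus I_W$ is a generator-cogenerator, and $\gldim^M \Lambda \leq \sup_Z \pdim_\Gamma h(Z)$.
\end{lemma}
\begin{proof}
    We have $X(U_1) = 0$, so $\Hom_\Lambda(U_2,U_1) = 0$ by \cref{lemma:hook}.
    The morphism $\alpha^\sharp$ is injective for both $U_1$ and $U_2$, so $\Hom_\Lambda(U_3,U_1 \oplus U_2) = 0$ by \eqref{equation:third}.
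    This proves the first claim, and it is clear that $M$ is a generator-cogenerator.

    The module $I_W$ is the injective envelope of the simple module $P_W$, and $I_W/P_W = (N,0,0)$.
    A morphism $I_W \to Z$ that is non-zero on $P_W$ is a monomorphism, and so it splits.
    Hence
    \[
        \Hom_\Lambda(I_W,Z) = \Hom_\Lambda((N,0,0),Z) \quad \text{if $I_W$ is not a summand of $Z$.}
    \]
    Now, $I_W$ is not a summand of $U$: the indecomposable summands of $U$ with $W \neq 0$ are $P_W$, which has $X = 0$, and the summands of $P_X$, which have $Y \neq 0$.
    Since $(N,0,0) \in \add U$, it follows that a $U$-resolution of an indecomposable $Z \not\cong I_W$ is also an $M$-resolution.
    As $\pdim^M I_W = 0$, we conclude by \cref{lemma:projectivization}(2).
\end{proof}

We next describe $\Gamma_2$.
By \cref{lemma:hook}, we have $\End_\Lambda(P_X) = \End_\Lambda(H) = \Hom_\Lambda(P_X,H) = C$ and $\Hom_\Lambda(H,P_X) = J$, and composition is given by the multiplication of $C$.
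So
\[
    \Gamma_2 = \begin{pmatrix} C & J \\ C & C \end{pmatrix}.
\]
Every pair of $C$-modules $X \supseteq X'$ with $XJ \subseteq X'$ gives a $\Gamma_2$-module $[X,X']$, consisting of the row vectors with entries in $X$ and $X'$.
For a $\Lambda$-module $Z = (X,Y,W)$, we have $\Hom_\Lambda(U_2,Z) = [X,\ker \beta]$, and there is an exact sequence
\begin{equation}
    \label{equation:pair}
    0 \to [\ker \beta, \ker \beta] \to \Hom_\Lambda(U_2,Z) \to [\Psi(Z),0] \to 0.
\end{equation}
The projective $\Gamma_2$-modules corresponding to $P_X$ and $H$ are $[C,J]$ and $[C,C]$, respectively.

\begin{lemma}
    \label{lemma:pairs}
    For every $B$-module $V$, we have $\pdim_{\Gamma_2} [V,0] \leq n$.
\end{lemma}
\begin{proof}
    Let $e \in C$ be the idempotent of a vertex.
    In the exact sequence
    \[
        0 \to [eJ,eJ] \to [eC,eJ] \to [eB,0] \to 0,
    \]
    the middle term is a summand of $[C,J]$.
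    The left term belongs to $\add [C,C]$, since $eJ$ is a projective $C$-module.
    So $\pdim_{\Gamma_2} [eB,0] \leq 1$.
    If $e$ corresponds to the sink, then $eJ = 0$ and $[eB,0]$ is projective.
    The claim follows by applying the exact functor $[-,0]$ to a minimal projective resolution of $V$ and using \cref{lemma:kronecker-facts}(3).
\end{proof}

From here on, we regard $\Gamma_i$-modules as $\Gamma$-modules, as in \cref{section:triangular}.
Since $\Gamma_1 = h(U_1)$ is projective over $\Gamma$, and $\Gamma_1 = C \times k$ is hereditary, we have
\begin{equation}
    \label{equation:first}
    \pdim_\Gamma F \leq 1 \quad \text{for every $\Gamma_1$-module $F$.}
\end{equation}

\begin{lemma}
    \label{lemma:second-component}
    For every $C$-module $E$ and every $B$-module $V$, we have
    \[
        \pdim_\Gamma [E,E] \leq 3 \qquad \text{and} \qquad \pdim_\Gamma [V,0] \leq \max(n,3).
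    \]
\end{lemma}
\begin{proof}
    The projective $\Gamma$-module $h(H)$ has third component zero and second component $[C,C]$.
    So $[C,C]$ is the quotient of $h(H)$ by a $\Gamma_1$-module, and $\pdim_\Gamma [C,C] \leq 2$ by \eqref{equation:first}.
    The first claim follows, since $E$ has a projective resolution of length at most one.

    We turn to the second claim.
    By \cref{lemma:pairs} and \cref{lemma:projectivization}(1), there is a complex $R_n \to \cdots \to R_0$ in $\add U_2$ such that $\Hom_\Lambda(U_2,R_\bullet)$ is a projective resolution of $[V,0]$ over $\Gamma_2$.
    This means that $X(R_\bullet)$ is a resolution of $V$, necessarily by projective $C$-modules, and that the kernels of the morphisms $\beta_{R_i}$ form an acyclic complex.
    It follows that $\Psi(R_\bullet)$ is a resolution of $V$ as well.

    Consider the complex of projective $\Gamma$-modules $h(R_\bullet)$.
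    Its third component is zero, its second component resolves $[V,0]$, and its first component is $Y(R_\bullet) \oplus W(R_\bullet)$.
    For every $\Lambda$-module $R$, multiplication induces natural maps
    \[
        X(R) \otimes_C DC \to Y(R) \qquad \text{and} \qquad \Psi(R) \otimes_B DN \to W(R).
    \]
    Both are isomorphisms when $R$ is $P_X$ or $H$, since $\Psi(P_X) = B$ and $\Psi(H) = 0$.
    So the $i$th homology of $Y(R_\bullet)$ is $\Tor_i^C(V,DC)$, which vanishes for $i \geq 2$.
    Moreover, $N$ is injective over $B$, so $DN$ is a projective left $B$-module, and $W(R_\bullet)$ has no homology in positive degrees.

    Let $T_i$ denote the $i$th homology of $h(R_\bullet)$.
    We have shown that $T_i = 0$ for $i \geq 2$, that $T_1$ is a $\Gamma_1$-module, and that $[V,0]$ is the quotient of $T_0$ by a $\Gamma_1$-module.
    For every $\Gamma$-module $F$, the triangle $T_1[1] \to h(R_\bullet) \to T_0 \to T_1[2]$ gives an exact sequence
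    \[
        \Ext^{j-2}_\Gamma(T_1,F) \to \Ext^j_\Gamma(T_0,F) \to \Hom_{\Db(\Gamma)}(h(R_\bullet),F[j]).
    \]
    The left term vanishes for $j > 3$, by \eqref{equation:first}, and the right term vanishes for $j > n$.
    So $\pdim_\Gamma T_0 \leq \max(n,3)$, and one more use of \eqref{equation:first} gives the same bound for $[V,0]$.
\end{proof}

\begin{lemma}
    \label{lemma:outer-components}
    For every $\Lambda$-module $Z$, the first and third components of $h(Z)$ have projective dimension at most $4$ over $\Gamma$.
\end{lemma}
\begin{proof}
    The first component is covered by \eqref{equation:first}.
    We have $\Gamma_3 = \End_C(DC \oplus N)$.
    By \cref{lemma:kronecker-facts}, the decomposition $N \oplus DC$ is triangular, with endomorphism algebras $k$ and $C$, so $\gldim \Gamma_3 \leq 2$ by \cref{lemma:triangular}.
    By \eqref{equation:third}, the third component of $h(Z)$ is $\Hom_C(DC \oplus N, E)$ for some $C$-module $E$.
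    An injective copresentation of $E$ exhibits it as the kernel of a morphism between projective $\Gamma_3$-modules, so it is projective over $\Gamma_3$.

    It therefore suffices to bound $\pdim_\Gamma \Gamma_3$.
    The projective $\Gamma$-module $h(U_3)$ has first component zero, so there is an exact sequence
    \[
        0 \to [DC \oplus N, DC \oplus N] \to h(U_3) \to \Gamma_3 \to 0.
    \]
    By \cref{lemma:second-component}, we get $\pdim_\Gamma \Gamma_3 \leq 4$.
\end{proof}

Putting the three components together gives the main theorem.

\begin{theorem}
    \label{theorem:main}
    For every $n \geq 2$, we have $\gldim \Lambda_n = 3$, $\wres \Lambda_n \leq 2$, and
    \[
        n + 2 \leq \repdim \Lambda_n \leq \max(n,4) + 2.
    \]
    In particular, $\repdim \Lambda_n = n+2$ for $n \geq 4$.
\end{theorem}
\begin{proof}
    The quiver of $C_n$ has double arrows, so $C_n$ is representation-infinite, and the first two claims follow from \cref{proposition:weak}.
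    The lower bound follows from \cref{theorem:lower-bound} and \cref{lemma:kronecker-wres}.

    For the upper bound, let $Z$ be a $\Lambda_n$-module.
    The $\Gamma$-module $h(Z)$ is filtered by its three components.
    The first and third have projective dimension at most $4$, by \cref{lemma:outer-components}.
    The second has projective dimension at most $\max(n,3)$, by \eqref{equation:pair} and \cref{lemma:second-component}.
    So the generator-cogenerator $M$ of \cref{lemma:reduction} satisfies $\gldim^M \Lambda_n \leq \max(n,4)$, and we conclude by \cref{lemma:projectivization}(3).
\end{proof}

\begin{remark}
    The algebras $B_1$, $B_2$, and $B_3$ have global dimension at most three, and their representation dimensions are $3$, $4$, and $5$ \cite{Rin}.
    Together with \cref{theorem:main} and the representation-finite case, this shows that every integer $r \geq 2$ is the representation dimension of an algebra of global dimension at most three.
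\end{remark}

\section{Instability of the representation dimension}
\label{section:instability}

The lower bound of \cref{theorem:lower-bound} comes from the morphisms from $H$ to $P_X$, and small changes to the algebra make these morphisms invertible or remove them.
In this section, we use this observation to prove the three parts of \cref{result:instability}.
We keep the notation $C = C_n$ and $N = N_n$, with $n \geq 2$.

\subsection{One-point coextensions}

The \emph{one-point coextension} and the \emph{one-point extension} of an algebra $A$ by a module $E$ are, respectively,
\[
    \begin{pmatrix} A & DE \\ 0 & k \end{pmatrix} \qquad \text{and} \qquad \begin{pmatrix} k & E \\ 0 & A \end{pmatrix}.
\]

\begin{proposition}
    \label{proposition:coextension}
    The algebra $\Lambda_n$ is a one-point coextension of an algebra of representation dimension at most $3$.
\end{proposition}
\begin{proof}
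    By definition, $\Lambda_n$ is the one-point coextension of $A(C)$ by the module $(N,0)$.
    The module $L$ of \cref{lemma:duplicated} is a generator-cogenerator, so $\repdim A(C) \leq 3$.
\end{proof}

\subsection{Derived equivalences}

Let $\Lambda_n'$ be the one-point extension of $A(C)$ by $(N,0)$, that is,
\[
    \Lambda_n' = \begin{pmatrix} k & N & 0 \\ 0 & C & DC \\ 0 & 0 & C \end{pmatrix}.
\]
It is a standard fact that the one-point extension and the one-point coextension by the same module are derived equivalent.
We write down the tilting complex in order to record its length.

\begin{proposition}
    \label{proposition:derived}
    The algebra $\Lambda_n'$ is the endomorphism algebra of a two-term tilting complex over $\Lambda_n$, and $\repdim \Lambda_n' \leq 7$.
\end{proposition}
\begin{proof}
    Let $S = P_Y \oplus H$ and $T = S \oplus P_W[1]$.
    By \eqref{equation:hook}, $T$ is isomorphic to a two-term complex of projective $\Lambda_n$-modules, and its summands generate the category of perfect complexes.
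    Since $W(S) = 0$, we have $\Hom(P_W,S) = 0$, and also $\Ext^1(S,S) = 0$ by \cref{lemma:hook}.
    The same lemma gives $\Hom(S,P_W) = 0$, and identifies $\Ext^1(S,P_W)$ with the module $(N,0)$ over $\End(S) = A(C)$.
    As $\pdim S \leq 1$ and $P_W$ is projective, it follows that $\Hom(T,T[i]) = 0$ for $i \neq 0$, and that $\End(T) = \Lambda_n'$.
    In particular, $\Lambda_n$ and $\Lambda_n'$ are derived equivalent \cite{Ric}.

    We now bound $\repdim \Lambda_n'$.
    A $\Lambda_n'$-module is a triple $(V,X,Y)$, where $(X,Y)$ is an $A(C)$-module and $V$ is a vector space with a morphism $\gamma \colon V \otimes (N,0) \to (X,Y)$.
    Consider the modules
    \[
        G_1 = (0,0,C), \quad G_2 = (0,C,DC), \quad G_3 = (k,N,0), \quad G_4 = (DN,DC,0), \quad G_5 = (k,0,0).
    \]
    The rows of $\Lambda_n'$ are $G_3$, $G_2$, $G_1$, and the duals of its columns are $G_5$, $G_4$, $G_2$.
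    So $G = G_1 \oplus \cdots \oplus G_5$ is a generator-cogenerator, and the endomorphism algebras of its five summands are $C$, $C$, $k$, $C$, $k$.

    We claim that this decomposition is triangular.
    The modules $G_2$ and $G_3$ are the projectives that represent $X$ and $V$, which gives $\Hom(G_j,G_i) = 0$ for $i < j \leq 3$.
    The third entry of $G_4$ is zero, so $\Hom(G_4,G_1) = 0$; and $\Hom(G_4,G_2) = 0$ for the same reason, because $\Hom(-,G_2)$ is the dual of the third entry.
    For $i \leq 4$, no non-zero vector $v$ in the first entry of $G_i$ satisfies $\gamma(v \otimes -) = 0$.
    Hence a morphism into such a $G_i$ that vanishes on the second entry also vanishes on the first.
    This gives $\Hom(G_5,G_i) = 0$ for $i \leq 4$.
    It also gives $\Hom(G_4,G_3) = 0$, since $\Hom_C(DC,N) = 0$ by \cref{lemma:kronecker-facts}(2).

    By \cref{lemma:triangular}, we get $\gldim \End(G) \leq 4 + (1+1+0+1+0) = 7$.
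\end{proof}

\subsection{Tensor products}

\begin{proposition}
    \label{proposition:tensor}
    We have $\repdim (\Lambda_n \otimes K) \leq 9$.
\end{proposition}
\begin{proof}
    Let $\Sigma = \Lambda_n \otimes K$.
    The simple modules of $\Lambda_n$ and of $K$ are one-dimensional, so every simple $\Sigma$-module is a tensor product of simples, and $\gldim \Sigma \leq 3 + 1$.
    The hereditary algebra $K$ has no non-zero projective-injective module, so $\Hom_K(DK,K) = 0$.
    Therefore
    \[
        \Hom_\Sigma(D\Sigma,\Sigma) = \Hom_{\Lambda_n}(D\Lambda_n,\Lambda_n) \otimes \Hom_K(DK,K) = 0.
    \]
    So the decomposition $\Sigma \oplus D\Sigma$ is triangular, and \cref{lemma:triangular} gives $\gldim \End_\Sigma(\Sigma \oplus D\Sigma) \leq 1 + 4 + 4$.
\end{proof}

\begin{corollary}
    For every $r$ there is an algebra $\Sigma$ with an idempotent $e$ such that $\repdim \Sigma \leq 9$, while both $e \Sigma e$ and $\Sigma/\Sigma(1-e)\Sigma$ have representation dimension greater than $r$.
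\end{corollary}
\begin{proof}
    Take $\Sigma = \Lambda_n \otimes K$ with $n \geq \max(r,2)$, and let $e = 1 \otimes e_0$, where $e_0 \in K$ is the idempotent of the vertex $0$.
    Both algebras in the statement are then isomorphic to $\Lambda_n$.
\end{proof}

\section{Other classes of algebras}
\label{section:other}

The representation dimension is at most three in global dimension one, and it is unbounded in global dimension three.
We do not know whether it is bounded in global dimension two, where the value four is attained by $B_2$.
Our construction does not carry over directly.
It uses that $\Hom_\Lambda(H,Z)$ can be an arbitrary module over $\End_\Lambda(H)$.
If $\gldim \Lambda \leq 2$, on the other hand, then $\Hom_\Lambda(D\Lambda,Z)$ is the kernel of a morphism between projective modules, and so it is projective for every $Z$.

For a non-semisimple self-injective algebra, the representation dimension is at least two more than the dimension of the stable category \cite[Proposition~3.7]{Rou06}.
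Our method does not say whether this inequality can be strict.
Indeed, every injective module is then projective, so the summands that a generator-cogenerator is forced to contain impose no condition beyond exactness.

\appendix

\section{Proofs of results from previous work}
\label{section:appendix}

\begin{proof}[Proof of \cref{lemma:triangular}]
    Let $d_i = i - 1 + \sum_{j \leq i} \gldim \Gamma_j$.
    We show by induction on $i$ that every $\Gamma_i$-module has projective dimension at most $d_i$ over $\Gamma$.
    This suffices, since every $\Gamma$-module is filtered by its components.
    The case $i = 1$ holds because $\Gamma_1 = \Hom(U,U_1)$ is projective over $\Gamma$.
    For $i > 1$, the module $\Gamma_i$ is the quotient of the projective module $\Hom(U,U_i)$ by a submodule whose non-zero components have index less than $i$.
    So $\pdim_\Gamma \Gamma_i \leq d_{i-1} + 1$, and a projective resolution over $\Gamma_i$ gives the bound $d_{i-1} + 1 + \gldim \Gamma_i = d_i$ for an arbitrary $\Gamma_i$-module.
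\end{proof}

\begin{proof}[Proof of \cref{lemma:duplicated}]
    For an $A(C)$-module $Z = (X,Y)$ and a $C$-module $E$, we have
    \[
        \Hom((C,DC),Z) = X, \qquad \Hom((0,E),Z) = \Hom_C(E,Y), \qquad \Hom((E,0),Z) = \Hom_C(E,\ker \alpha^\sharp).
    \]
    The image of $\alpha^\sharp$ is a submodule of $\Hom_C(DC,Y)$, so it is projective, and $X = X_0 \oplus X_1$ with $X_0 = \ker \alpha^\sharp$ and $X_1$ projective.
    The image $Y_1$ of $\alpha$ is a quotient of the injective module $X_1 \otimes_C DC$, so it is injective, and $Y = Y_0 \oplus Y_1$.
    Hence $Z = (X_0,0) \oplus (0,Y_0) \oplus (X_1,Y_1)$.
    The injective summands of $X_0$ and $Y_0$ give modules in $\add L$, so three cases remain.

    If $Z = (X,0)$ with $\Hom_C(DC,X) = 0$, choose a projective resolution $0 \to X'' \to X' \to X \to 0$ and take
    \[
        0 \to (X'',0) \to (X',0) \to Z \to 0.
    \]
    If $Z = (0,Y)$ with $\Hom_C(DC,Y) = 0$, choose a projective resolution $0 \to Y'' \to Y' \to Y \to 0$ and take
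    \[
        0 \to (0,Y'') \to (0,Y') \to Z \to 0.
    \]
    If $Z = (X,Y)$ with $X$ projective, $Y$ injective, and $\alpha^\sharp$ a monomorphism, take
    \[
        0 \to (0,X \otimes_C DC) \to (X,X \otimes_C DC) \oplus (0,Y) \to Z \to 0.
    \]
    In each case the first two terms are in $\add L$, and the three formulas above show that every morphism from a summand of $L$ to $Z$ lifts to the middle term.
    So these sequences are $L$-resolutions.
\end{proof}

\begin{proof}[Proof of \cref{lemma:kronecker-wres}]
    Let $S = k[t_1,\dots,t_n]$.
    There is a $k$-linear functor from projective $B_n$-modules to free $S$-modules that sends each indecomposable projective to $S$, and sends the morphisms given by the arrows $a_i$ and $b_i$ to multiplication by $1$ and by $t_i$, respectively.
    It is well defined because the relations of $B_n$ are commutativity relations.
    Since $B_n$ has finite global dimension, it extends to a triangulated functor $F \colon \Db(B_n) \to \Db(S)$.

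    For a non-constant polynomial $f \in k[t]$, let $V_f$ be the $K$-module with $k[t]/(f)$ at both vertices, on which $a$ acts as the identity and $b$ acts as multiplication by $t$.
    Its socle is supported at the vertex $1$, so $V_f \in \Sub N_1$.
    Writing $E = k[t]/(f)$, it has a projective resolution
    \[
        0 \to E \otimes e_1 K \to E \otimes e_0 K \to V_f \to 0, \qquad v \otimes e_1 \mapsto v \otimes b - tv \otimes a.
    \]
    For $n = 1$, the functor $F$ sends this resolution to the standard free resolution of $k[t_1]/(f(t_1))$.
    Taking tensor products, we see that for non-constant polynomials $f_1,\dots,f_n$ the module $V = V_{f_1} \otimes \cdots \otimes V_{f_n}$ belongs to $\Sub N_n$, and that
    \[
        F(V) \cong S/(f_1(t_1),\dots,f_n(t_n)).
    \]

    Now let $G$ be any $B_n$-module.
    By generic freeness, there is a maximal ideal $\mathfrak{p}$ of $S$ at which all homology modules of $F(G)$ are free.
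    For every $G' \in \add G$, the complex $F(G')_\mathfrak{p}$ then has free homology, so it is isomorphic in $\Db(S_\mathfrak{p})$ to a direct sum of shifts of $S_\mathfrak{p}$.
    The field $S/\mathfrak{p}$ is finite over $k$, so $\mathfrak{p} \cap k[t_i]$ is generated by a non-constant polynomial $f_i$.
    Let $V$ be the corresponding module and let $Q = F(V)_\mathfrak{p}$.
    This is a non-zero module of finite length over the regular local ring $S_\mathfrak{p}$ of dimension $n$, so it has projective dimension $n$.

    Suppose that there is an exact sequence $0 \to G_d \to \cdots \to G_0 \to V \to 0$ with $G_i \in \add G$.
    Then $Q$ is an iterated extension of $d+1$ direct sums of shifts of $S_\mathfrak{p}$.
    By the ghost lemma \cite[Lemma~4.11]{Rou08}, every composite of $d+1$ morphisms that starts at $Q$ vanishes, provided each of these morphisms is zero on homology.
    On the other hand, the minimal free resolution of $Q$ gives $n$ connecting morphisms
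    \[
        Q \to (\Omega Q)[1] \to (\Omega^2 Q)[2] \to \cdots \to (\Omega^n Q)[n].
    \]
    Each of them is zero on homology, and their composite is non-zero because $\pdim Q = n$.
    So $d + 1 > n$.
    As $G$ was arbitrary, $\wres_{B_n}(\Sub N_n) \geq n$.
\end{proof}

\end{document}
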